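# Four cusps of caustics by reflection: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bor and Tabachnikov proved that the $n$-th caustic by reflection of a generic point source inside an oval has at least four cusps. The known proofs rest on Segre's four-inflection theorem, the curve shortening flow, or Legendrian knot theory. We give a short proof that quotes none of these. It uses one maximization and the fact that a nondecreasing map of a closed interval to itself has a fixed point.

## 1. Introduction

Let $K\subset\mathbb R^2$ be a convex body with smooth boundary $\gamma$, let $O$ be an interior point, and let $n\ge1$. The light rays issuing from $O$ and reflected $n$ times in $\gamma$ form a closed family of oriented lines. We call this family the *beam* and its members *rays*. Its envelope $\Gamma_n\subset\mathbb{RP}^2$ is the *$n$-th caustic by reflection*.

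**Theorem.** *For every $K$, $O$ and $n$, either $\Gamma_n$ is a single point, or the point tracing $\Gamma_n$ reverses its direction of motion at least four times. In particular, for a generic source, $\Gamma_n$ has at least four cusps.*

Reversals are defined precisely in Section 2. "Generic" refers to the standing assumption of [BT] that all singular points of $\Gamma_n$ are semicubical cusps. As there, cusps are counted along the parametrized curve. The last sentence of the Theorem thus contains Theorem 1 of [BT].

### Previous proofs

Bor and Tabachnikov [BT] gave three proofs. Each starts from the exactness of the billiard map as an area-preserving map and then applies a substantial theorem:

1. Segre's theorem [Se], that a smooth simple closed spherical curve meeting every great circle has at least four inflections;
2. the curve shortening flow, following Angenent [An], together with the Sturm–Hurwitz theorem;
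3. the theorem of Chekanov and Pushkar [CP] on vertices of wave fronts.

The simplest proof I know is Tabachnikov's later one [Ta], which also covers projective Finsler metrics. It replaces exactness by a longest-path argument for points inside the table and a topological argument for the other points. It then quotes Segre's theorem.

The number four therefore still comes from Segre's theorem, which holds most of the difficulty. Segre's own proof takes twelve pages, and Weiner [We] gave a shorter one. Thorbergsson and Umehara [TU] approach the theorem through their theory of compatible pairs of intrinsic circle systems. Ghomi [Gh] proves it by curve shortening.

### What is new

The contribution is a complete proof that includes the step producing the number four.

* Section 3 shows, by one maximization, that the beam lies in no closed hemisphere unless it focuses at a point. It uses no invariant area form and does not distinguish points inside and outside the table.
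* Section 4 obtains four sign changes of curvature from this property. If there were only two, the largest tangent caps on the two sides of the curve would define two monotone maps between the two arcs. A fixed point of their composition gives a chord lying on both sides of the curve.

The proposition in Section 4 is a known form of Segre's theorem. To my knowledge, its fixed-point proof is new. Beyond one-variable real analysis and elementary differential calculus, we use only the Jordan–Schoenflies theorem for smooth curves.

Several ideas are borrowed. The spherical picture of the beam is from [BT]. Longest billiard paths go back to Birkhoff and are used for this problem in [Ta]. Largest tangent circles and the nesting argument in Step 3 are due to H. Kneser [Kn]. Circles on both sides of a curve are used together in [TU]. The fixed-point principle, whose short proof we include, is that of Knaster and Tarski.

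## 2. The beam as a spherical curve

Put $e_\alpha=(\cos\alpha,\sin\alpha)$. To the oriented line through $x$ with direction $e_\alpha$ assign the vector
$$v=(-\sin\alpha,\ \cos\alpha,\ \det(x,e_\alpha)).$$
For $X\in\mathbb R^2$,
$$\langle v,(X,1)\rangle=\det(e_\alpha,X-x)\tag{1}$$
is the signed distance from the line to $X$. The unit vectors $v/|v|$ identify the space of oriented lines with the sphere $S^2$ minus its poles. The lines through $X$ form the great circle orthogonal to $(X,1)$.

A line meeting the interior of $K$ crosses $\gamma$ transversally. So reflection at the exit point is a smooth map of the set of such oriented lines to itself, and reversing time gives a smooth inverse. The beam is the image of the circle of lines through $O$ under the $n$-th iterate of this diffeomorphism. Hence it is a smooth simple closed curve $C\subset S^2$.

Parametrize $C$ by arc length, $c:\mathbb R/\ell\mathbb Z\to S^2$. Let $N=c\times c'$ be its left normal and $k=\langle c'',N\rangle$ its geodesic curvature. Then
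$$c''=-c+kN,\qquad N'=-k\,c'.$$

The envelope consists of the points $[Y]\in\mathbb{RP}^2$ with $\langle c(t),Y\rangle=\langle c'(t),Y\rangle=0$. That is, $\Gamma_n(t)=[N(t)]$. Since $N'=-kc'$, the singular points of $\Gamma_n$ correspond exactly to the zeros of $k$, and the direction of motion reverses when $k$ changes sign.

"At least four reversals" means that **$k$ changes sign at least four times**: it takes alternately positive and negative values at four cyclically ordered points.

## 3. The beam lies in no hemisphere

Put $x_0=O$ and define
$$h(\alpha)=\max_{x_1,\dots,x_n\in K}\Big(\sum_{i=1}^n|x_i-x_{i-1}|-\langle x_n,e_\alpha\rangle\Big).\tag{2}$$

**Lemma 1.** *A maximizer in (2) is a billiard trajectory from $O$ that reflects at $x_1,\dots,x_n$ and leaves $x_n$ in the direction $e_\alpha$.*

*Proof.* Each $x_i$ maximizes over $K$ the function
$$|x-x_{i-1}|+|x_{i+1}-x|\quad(i<n),\qquad\text{or}\qquad |x-x_{n-1}|-\langle x,e_\alpha\rangle\quad(i=n).$$
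This function attains its minimum over the plane exactly on the segment $[x_{i-1},x_{i+1}]$, respectively on the half-line $x_{n-1}+\mathbb R_{\ge0}e_\alpha$. Since $K$ is not contained in a line, $x_i$ lies off that set.

So the unit vectors $u_i=(x_i-x_{i-1})/|x_i-x_{i-1}|$ are defined, and, with $u_{n+1}=e_\alpha$, the gradient $u_i-u_{i+1}$ of the function at $x_i$ is nonzero. Hence $x_i\in\gamma$, and $u_i-u_{i+1}$ is a positive multiple of the outer normal. This is the law of reflection. ∎

**Lemma 2.** *If $C$ lies in a closed hemisphere, then $\Gamma_n$ is a single point.*

*Proof.* Suppose that $\langle c,Y\rangle$ does not take both signs, for some $Y\ne0$. By Lemma 1 the beam contains rays of every direction, so the last coordinate of $Y$ is nonzero. Rescale so that $Y=(X,1)$.

The function $H(\alpha)=h(\alpha)+\langle X,e_\alpha\rangle$ is periodic. It is also Lipschitz, being a maximum of uniformly Lipschitz functions. Using a maximizer for $\alpha$ as a competitor for $\beta$ gives
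$$H(\beta)\ge H(\alpha)+\langle X-x_n,\ e_\beta-e_\alpha\rangle,$$
with equality at $\beta=\alpha$. Therefore, wherever $H$ is differentiable,
$$H'(\alpha)=\det(e_\alpha,X-x_n).$$
By (1) and Lemma 1, this is the signed distance to $X$ from a ray with direction $e_\alpha$. So $H'$ does not take both signs. Since $\int_0^{2\pi}H'\,d\alpha=0$, it vanishes almost everywhere.

Thus almost every oriented line through $X$ belongs to $C$. Being a closed set, $C$ contains the whole great circle $Y^\perp\cap S^2$. Being a simple closed curve, it equals that circle. Hence $\Gamma_n=\{X\}$. ∎

## 4. Four sign changes

**Proposition.** *If a smooth simple closed curve $C\subset S^2$ lies in no closed hemisphere, then its geodesic curvature $k$ changes sign at least four times.*

*Proof.* Keep the notation $c,N,\ell$. By the Jordan–Schoenflies theorem, $C$ bounds two disjoint open discs, its *left* and *right sides*. Moreover, two arcs on the same side must meet if their four distinct endpoints alternate on $C$.

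Define
$$\kappa(t,s)=\frac{\langle N(t),c(s)\rangle}{1-\langle c(t),c(s)\rangle}\quad(s\ne t),\qquad \kappa(t,t)=k(t).$$
(Geometrically, this is the geodesic curvature of the circle tangent to $C$ at $c(t)$ and passing through $c(s)$.) Near the diagonal, the numerator is $\frac12k(t)(s-t)^2$ and the denominator is $\frac12(s-t)^2$, up to uniform errors $O(|s-t|^3)$. So $\kappa$ is continuous, and so are
$$M(t)=\max_s\kappa(t,s),\qquad m(t)=\min_s\kappa(t,s).$$
Since $C$ lies in no closed hemisphere,
$$m(t)<0<M(t).$$

Call $s\ne t$ a *left partner* of $t$ if $\kappa(t,s)=M(t)$, and a *right partner* of $t$ if $\kappa(t,s)=m(t)$. Every $t$ with $k(t)\le0$ has a left partner, and every $t$ with $k(t)\ge0$ has a right partner.

Reversing the orientation of $C$ exchanges left and right and changes the signs of $k$ and $\kappa$. So each of Steps 1–3 also has a mirror version for right partners.

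**Step 1.** *If $s$ is a left partner of $t$, then the open shorter great-circle arc between $c(t)$ and $c(s)$, called their chord, lies on the left side.*

Put $w_t=c(t)+N(t)/M(t)$. The inequality $\kappa(t,r)\le M(t)$ gives
$$\langle w_t,c(r)\rangle\le1\quad\text{for all }r,\tag{3}$$
with equality exactly when $r=t$ or $r$ is a left partner of $t$. So the open cap $\{z\in S^2:\langle w_t,z\rangle>1\}$ misses $C$. It is connected and contains $c(t)\cos\varepsilon+N(t)\sin\varepsilon$ for small $\varepsilon>0$. Hence it lies on the left side.

Since $\langle w_t,c(t)\rangle=\langle w_t,c(s)\rangle=1$, the points $c(t)$ and $c(s)$ are not antipodal. A point of their chord has the form $z=p\,c(t)+q\,c(s)$ with $p,q>0$. Then $\langle w_t,z\rangle=p+q>|z|=1$, so $z$ lies in the cap.

**Step 2.** *Let $s,s'$ be left partners of $t,t'$ respectively. If the pairs $\{t,s\}$ and $\{t',s'\}$ alternate, then $t'$ is a left partner of $t$.*

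By Step 1 the two chords meet, say at
$$z=p\,c(t)+q\,c(s)=p'c(t')+q'c(s'),\qquad p,q,p',q'>0.$$
By (3),
$$p+q=\langle w_t,z\rangle\le p'+q'=\langle w_{t'},z\rangle\le p+q.$$
Equality holds throughout, so $\langle w_t,c(t')\rangle=1$, as required.

**Step 3.** *If $k\le0$ on a closed parameter interval $I$ of length at most $\ell$, then no point of $I$ has a left partner in $I$.*

The pairs $(t,s)\in I\times I$ with $\kappa(t,s)=M(t)$ form a compact set. Each of them has $0<|t-s|<\ell$, because $k\le0<M$ on $I$. If this set is nonempty, choose a pair in it with $|t-s|$ least.

Take $t'$ strictly between $t$ and $s$, and a left partner $s'$ of $t'$. By minimality, $s'$ does not lie (modulo $\ell$) in the closed interval between $t$ and $s$. So the two pairs alternate, and by Step 2, $t'$ is a left partner of $t$. This contradicts minimality.

**Step 4: the fixed point.** Step 3 and its mirror version, applied to a full period, show that $k$ takes both signs. Suppose it changes sign fewer than four times. After shifting the parameter, we then have
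$$k\le0\ \text{ on }[0,b],\qquad k\ge0\ \text{ on }[b,\ell],\qquad 0<b<\ell.$$
(Take for $[0,b]$ a maximal interval on which $k\le0$ and which contains a point where $k<0$. A negative value outside it would give four sign changes.)

Choose a left partner $f(t)$ for each $t\in[0,b]$ and a right partner $g(s)$ for each $s\in[b,\ell]$. By Step 3 and its mirror version, these are maps
$$f:[0,b]\to(b,\ell),\qquad g:[b,\ell]\to(0,b).$$

Both maps are nonincreasing. Indeed, if $t<t'$ and $f(t)<f(t')$, then $t<t'<f(t)<f(t')$. By Step 2, $t'$ is then a left partner of $t$, contrary to Step 3. The mirror argument applies to $g$.

So $\varphi=g\circ f$ is a nondecreasing map of $[0,b]$ to itself. It need not be continuous, but it fixes the point
$$\tau=\sup S,\qquad S=\{t\in[0,b]:t\le\varphi(t)\}\ni0.$$
Indeed, $t\le\varphi(t)\le\varphi(\tau)$ for all $t\in S$, so $\tau\le\varphi(\tau)$. Applying $\varphi$ gives $\varphi(\tau)\in S$, so $\varphi(\tau)\le\tau$.

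Put $\sigma=f(\tau)$. Then $\sigma$ is a left partner of $\tau$, and $\tau=g(\sigma)$ is a right partner of $\sigma$. By Step 1 and its mirror version, the chord between $c(\tau)$ and $c(\sigma)$ lies on both sides of $C$. This is a contradiction. ∎

**Proof of the Theorem.** If $\Gamma_n$ is not a point, then by Lemma 2 the simple closed curve $C$ lies in no closed hemisphere. By the Proposition, $k$ changes sign at least four times. By Section 2, this gives four reversals, and hence four distinct parameters at which $\Gamma_n$ is singular. For a generic source, $\Gamma_n$ is not a point and each of these singularities is a cusp. ∎

## 5. Complement: point caustics are exceptional

This section is not needed for the proof above. It shows, with no general position assumption, that the four reversals occur for an open dense set of sources of full measure.

Fix $K$ and $n$, and call a source *perfect* if its caustic $\Gamma_n$ is a point. A focus of an ellipse is an example.

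**Claim.** *No three distinct perfect sources are collinear.*

*Proof.* Write $h_O$ for the function (2). If $O$ is perfect, the proof of Lemma 2 gives
$$h_O(\alpha)=L_O-\langle X_O,e_\alpha\rangle$$
for a constant $L_O$ and a point $X_O$. The beam then has exactly one ray in each direction, so by Lemma 1 every trajectory from $O$ is the maximizer for its final direction.

Let $O,O'$ be perfect and put $d=|O-O'|$. The triangle inequality gives $|h_{O'}-h_O|\le d$. Consider the trajectory that leaves $O$ directly away from $O'$. Using its reflection points as a competitor for $O'$ shows that $\max(h_{O'}-h_O)=d$. By symmetry, the minimum is $-d$. Since $h_{O'}-h_O$ equals $L_{O'}-L_O$ plus a first harmonic, $L_{O'}=L_O$. So all perfect sources have the same constant $L$.

Suppose that $O=\lambda O'+(1-\lambda)O''$ with $0<\lambda<1$, all three points being distinct and perfect. Convexity of the norm gives
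$$h_O(\alpha)\le\lambda h_{O'}(\alpha)+(1-\lambda)h_{O''}(\alpha).$$
The inequality is strict if the trajectory from $O$ with final direction $e_\alpha$ does not start along the line $O'O''$. Adding the inequalities for such an $\alpha$ and for $\alpha+\pi$ gives $2L<2L$, a contradiction. ∎

A source is perfect exactly when any three of its vectors $v$ are linearly dependent, which is a closed condition. By the Claim and Fubini's theorem, the perfect sources therefore form a relatively closed set of measure zero in the interior of $K$.

## References

[An] S. Angenent, *Inflection points, extatic points and curve shortening*, in: Hamiltonian Systems with Three or More Degrees of Freedom, Kluwer, 1999, 3–10.

[BT] G. Bor, S. Tabachnikov, *On cusps of caustics by reflection: billiard variations on the four vertex theorem and on Jacobi's last geometric statement*, Amer. Math. Monthly 130 (2023), 454–467; arXiv:2112.07852.

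[CP] Yu. Chekanov, P. Pushkar, *Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures*, Russian Math. Surveys 60 (2005), 95–149.

[Gh] M. Ghomi, *Tangent lines, inflections, and vertices of closed curves*, Duke Math. J. 162 (2013), 2691–2730; arXiv:1201.1515.

[Kn] H. Kneser, *Neuer Beweis des Vierscheitelsatzes*, Christiaan Huygens 2 (1922/23), 315–318.

[Se] B. Segre, *Alcune proprietà differenziali in grande delle curve chiuse sghembe*, Rend. Mat. (6) 1 (1968), 237–297.

[Ta] S. Tabachnikov, *On cusps of caustics by reflection in two dimensional projective Finsler metrics*, arXiv:2501.04867 (2025).

[TU] G. Thorbergsson, M. Umehara, *A unified approach to the four vertex theorems II*, Amer. Math. Soc. Transl. Ser. 2, 190 (1999), 229–252.

[We] J. L. Weiner, *Global properties of spherical curves*, J. Differential Geom. 12 (1977), 425–434.
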